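\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand*{\lon}{\mskip1mu{:}\mskip1mu}
\newcommand{\Hhom}{\mathbf{H}^{\text{hom}}}
\newcommand{\Hrank}{\mathbf{H}^{\text{Ingl}}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Sec}{\mathbb{S}}
\newcommand{\Reach}{\mathcal{R}}

\title{Homomorphic Secret Sharing Needs\\ Exponentially Long Shares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\thispagestyle{plain}
\pagestyle{plain}

\begin{abstract}
We give access structures on $n$ participants for which every homomorphic
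secret-sharing scheme has information ratio $2^{\Omega(n/\log^4 n)}$. The
operations on shares are arbitrary, and so is the length of the secret. The
proof also yields a linear information inequality for cosets of normal
subgroups. The corresponding conjecture for unrestricted schemes remains open.
\end{abstract}

\section{Introduction}

Consider a random secret $S$ and shares $(X_i)_{i\in P}$ held by $n$
participants. An \emph{access structure} is an upward closed family of subsets
of $P$, called qualified. The variables form a perfect scheme for it if
$H(S|X_A)=0$ for every qualified $A$ and $I(S\lon X_B)=0$ for every unqualified
$B$. The \emph{information ratio} is the length of the longest share divided by
the length of the secret. Bounding it from below is one of the main uses of
information inequalities. Beimel conjectures that some access structures require
shares of length $2^{\Omega(n)}$ \cite{beimel}. Csirmaz proved the bound
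$\Omega(n/\log n)$ and showed that Shannon-type inequalities cannot go beyond $n$
\cite{csirmaz}. Williamson recently reached $\Omega(n)$ \cite{williamson}.

Far more is known inside the Ingleton region $\Hrank$, which is generated by
vector subspaces. Razborov's rank method \cite{razborov} gives superpolynomial
bounds for linear \cite{bgw} and multi-linear \cite{bbpt} schemes. Lifting
theorems make the bounds for linear schemes exponential \cite{rprc,pr,drmnprv}.
These proofs pair vectors with linear forms, and such tools need not survive
outside $\Hrank$. For instance, Kaced showed that the entropy region, unlike
$\Hrank$, is not closed under duality \cite{kaced}.

The classical class lying between linear and arbitrary schemes is that of
Benaloh's \emph{homomorphic} schemes \cite{benaloh}. In such a scheme, a
participant who holds shares of two secrets can combine them, without
interaction, into a share of their sum. This is the property on which secure
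addition relies. When the shares form groups, homomorphic schemes are described
by cosets of normal subgroups of a finite group \cite{kkp}. The entropic vectors
of such cosets generate a closed convex cone $\Hhom$, which contains $\Hrank$ and
is contained in the entropy region. Khazaei proved that $\Hhom$ violates an
inequality valid for all abelian groups \cite{khazaei}, so rank inequalities
cannot be carried over automatically. For non-abelian groups we know of no
published bound better than the general one.

\begin{question}\label{question}
Do some access structures force the shares of all homomorphic schemes to be
exponentially long?
\end{question}

We answer positively, up to a polylogarithmic factor in the exponent. We assume
nothing about the operations on the shares: they need not be commutative,
associative or invertible.

\begin{theorem}[Main Theorem]\label{thm:main}
For infinitely many $n$ there is an access structure on $n$ participants,
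computed by a monotone circuit of size $O(n)$, such that every homomorphic scheme
for it has information ratio $2^{\Omega(n/\log^4 n)}$. The bound does not depend
on the set of secrets.
\end{theorem}

The access structure is a variant of the generation problem of Raz and McKenzie
\cite{rm}. It corresponds to a pebbling formula composed with the equality
gadget. For linear schemes, a bound of this strength follows from the work of
de~Rezende \emph{et al.} \cite{drmnprv}. The use of the set of reachable pebble
configurations comes from that paper and from Chan and Potechin \cite{cp}. Our
contribution is an argument that needs no linear algebra on the shares. A
pigeonhole count over subcubes takes the place of the rank, and an iterated
quotient takes the place of an alternating sum.

We first reduce homomorphic schemes to loops and describe the access structure.
We then prove one counting lemma, from which we derive Theorem~\ref{thm:main}
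and an information inequality valid on $\Hhom$.

\section{Preliminaries and Properties}

All sets are finite and logarithms are in base $2$. We write
$[q]=\{1,\dots,q\}$, and $U+v$ for $U\cup\{v\}$. A \emph{quasigroup} is a set
with a binary operation whose left and right translations are all bijective. It
has two divisions, defined by $(a/b)b=a$ and $b(b\backslash a)=a$. A \emph{loop}
is a quasigroup with an identity element $1$. In a loop, $a/a=1$ and $a/1=a$. A
\emph{congruence} is an equivalence relation compatible with the product and both
divisions.

\subsection{Homomorphic schemes and loops}

\begin{definition}[Homomorphic scheme]\label{def:hom}
Let $\Sigma_0$ be a set of at least two secrets, and let $\Sigma_i$, $i\in P$, be
sets of shares. Suppose that each of these sets carries a binary operation, and
that $\Sigma_0$ is a quasigroup, for instance a group. A \emph{homomorphic
scheme} is a set $W\subseteq\Sigma_0\times\prod_{i\in P}\Sigma_i$ of
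\emph{sharings} such that:
\begin{itemize}
\item[(H)] $W$ is closed under the coordinatewise operation $*$;
\item[(C)] two sharings that agree on a qualified set have the same secret;
\item[(P)] for each unqualified $B$ there are sharings, one for every secret,
that all agree on $B$.
\end{itemize}
Its information ratio is $\max_{i\in P}\log|\Sigma_i|/\log|\Sigma_0|$.
\end{definition}

\begin{remark}
The support of a perfect scheme satisfies (C) and (P). The set $W$ may be larger
than this support, so a combination of sharings only has to be decoded correctly.
Linear, multi-linear, abelian and group-homomorphic schemes are special cases.
Conditions (C) and (P) alone give no lower bound, since they can always be met
with a ratio arbitrarily close to $1$ \cite{bf}.
\end{remark}

\begin{definition}[Loop system]
A \emph{loop system} consists of a loop $L$, congruences $(\equiv_i)_{i\in P}$ on
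$L$, and a homomorphism $s$ from $L$ onto an abelian group $\Sec$. For
$B\subseteq P$, write $a\equiv_B b$ if $a\equiv_i b$ for all $i\in B$, and put
\[
T_B=\{s(a): a\in L,\ a\equiv_B 1\}.
\]
\end{definition}

Each $T_B$ is non-empty and closed under addition, so it is a subgroup of $\Sec$.

The next proposition uses the minimal idempotents of tame congruence theory
\cite{hm}. Its last step extends an observation of Frankel, Desmedt and Burmester
\cite{fdb}, that the group of secrets has to be abelian.

\begin{proposition}\label{prop:loop}
Suppose that the union of some two unqualified sets is qualified. Then every
homomorphic scheme gives a loop system such that $|\Sec|=|\Sigma_0|$ and
$|L|\le\prod_{i\in P}|\Sigma_i|$, with $T_B=\Sec$ for all unqualified $B$ and
$T_A=\{0\}$ for all qualified $A$.
\end{proposition}

\begin{IEEEproof}
Call an operation on sharings \emph{local} if, for every $i\in\{0\}\cup P$, the
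$i$-th coordinate of its value depends only on the $i$-th coordinates of its
arguments. Composing local operations, or fixing some of their arguments, gives
local operations.

1. \emph{A quasigroup.} By (P), every secret occurs in $W$. Hence each local map
$W\to W$ induces a map $\Sigma_0\to\Sigma_0$. Let $M$ be the monoid of local maps
for which the induced map is bijective. Choose an element of $M$ whose image is
as small as possible. One of its powers, $e$, is idempotent, and the image
$L=e(W)$ is again of minimum size. The map induced by $e$ on $\Sigma_0$ is an
idempotent bijection, so $e$ preserves secrets.

Let $a\in L$. The map $w\mapsto e(a*e(w))$ belongs to $M$, because $\Sigma_0$ is
a quasigroup. Its image $e(a*L)$ is contained in $L$, so it equals $L$ by
minimality. Thus $b\mapsto e(a*b)$ permutes $L$, and similarly so does
$b\mapsto e(b*a)$. Therefore $a\circ b=e(a*b)$ is a local quasigroup operation on
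$L$. The inverse of a translation is its $(|L|!-1)$-th power, so both divisions
are local as well.

2. \emph{A loop.} Fix $o\in L$. Using the divisions of $\circ$, put
\[
ab=(a/o)\circ(o\backslash b).
\]
This is a local quasigroup operation with identity $1=o\circ o$. Its own
divisions are local for the same reason as before, and from now on $/$ refers to
this operation. By locality, equality of the $i$-th coordinates is a congruence
$\equiv_i$, for each $i\in\{0\}\cup P$. In particular $\Sigma_0=L/{\equiv_0}$
becomes a loop $\Sec$, and the secret is a homomorphism $s$ onto $\Sec$.

The set $P$ is qualified, so (C) gives $|L|\le\prod_{i\in P}|\Sigma_i|$. If $A$
is qualified and $a\equiv_A1$, then $s(a)=s(1)$, again by (C). Now let $B$ be
unqualified. Applying $e$ to the sharings given by (P), we get elements
$a_t\in L$, for $t\in\Sec$, with $s(a_t)=t$ and all congruent modulo $\equiv_B$.
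Then $a_t/a_{s(1)}$ has secret $t$ and is congruent to $1$ modulo $\equiv_B$.

3. \emph{The secrets form an abelian group.} Let $B,B'$ be unqualified sets whose
union is qualified. Given any three secrets, lift them to $a,b,c\in L$ with
$a\equiv_B1$ and $b\equiv_{B'}1$. The elements $ab$ and $ba$ are both congruent
to $b$ on $B$, and to $a$ on $B'$. The elements $(ab)c$ and $a(bc)$ are both
congruent to $bc$ on $B$, and to $ac$ on $B'$. By (C), $s(ab)=s(ba)$ and
$s((ab)c)=s(a(bc))$. So the loop $\Sec$ is commutative and associative.
\end{IEEEproof}

The following lemma is our substitute for an alternating sum. The idea is
familiar from the filling of horns in simplicial groups \cite{may}.

\begin{lemma}[Iterated quotient]\label{lem:cube}
In a loop system, let $i_0,i_1,\dots,i_m$ be participants and let
$(b_U)_{U\subseteq[m]}$ be elements of $L$. Suppose that $b_U\equiv_{i_0}1$ for
all $U$, and that $b_U\equiv_{i_v}b_{U+v}$ for all $U$ and all
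$v\in[m]\setminus U$. Then
\[
\sum_{U\subseteq[m]}(-1)^{|U|}s(b_U)\in T_{\{i_0,i_1,\dots,i_m\}}.
\]
\end{lemma}

\begin{IEEEproof}
Put $b^0_U=b_U$. For $k=1,\dots,m$ and $U\subseteq\{k+1,\dots,m\}$, put
\[
b^k_U=b^{k-1}_U/\,b^{k-1}_{U+k}.
\]
We claim that $b^k_U\equiv_{i_v}1$ for $0\le v\le k$, and that
$b^k_U\equiv_{i_v}b^k_{U+v}$ for $v>k$, $v\notin U$. For $k=0$ this is the
hypothesis. Assume the claim for $k-1$. If $v<k$, we divide two elements
congruent to $1$. If $v=k$, we divide two congruent elements. If $v>k$, we use
the compatibility of $\equiv_{i_v}$ with division. This proves the claim for $k$.

Hence $b^m_\varnothing$ is congruent to $1$ for all of $i_0,\dots,i_m$. Since
$s(a/b)=s(a)-s(b)$, its secret is the stated sum.
\end{IEEEproof}

\subsection{Pebbling and access structures}

Let $D$ be a directed acyclic graph on $V=[m]$, with indegree at most $2$ and a
target vertex $\tau$. Let $\pred(v)$ be the set of immediate predecessors of $v$.
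A \emph{configuration} is a subset of $V$. A \emph{move} adds a vertex $v$ to a
configuration, or removes it, provided that the configuration contains
$\pred(v)$. We say that $D$ \emph{needs $d$ pebbles}, where $1\le d\le m$, if
every sequence of moves from $\varnothing$ to a configuration containing $\tau$
meets a configuration of size at least $d$.

\begin{proposition}[Paul, Tarjan and Celoni \cite{ptc}]\label{prop:ptc}
There is a constant $c>0$ such that, for infinitely many $m$, some such graph on
$m$ vertices needs $\lceil cm/\log m\rceil$ pebbles.
\end{proposition}

In \cite{ptc} pebbles may be removed at any time. This only allows more moves, so
their bound applies here. It is the only external result used in the proof of
Theorem~\ref{thm:main}.

\begin{definition}[The access structure $\Gamma(D,q)$]
Let $q\ge2$. The participants are the \emph{rules} $(v,\alpha)$, where $v\in V$
and $\alpha\in[q]^{\pred(v)+v}$, and the \emph{outputs} $(\out,j)$, where
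$j\in[q]$. A set of participants \emph{generates} the pair $(v,j)$ if it contains
a rule $(v,\alpha)$ with $\alpha_v=j$ and generates $(p,\alpha_p)$ for every
$p\in\pred(v)$. It is qualified if, for some $j$, it generates $(\tau,j)$ and
contains $(\out,j)$.
\end{definition}

The number $n$ of participants satisfies $m\le n\le(m+1)q^3$. The definition
describes a monotone circuit of size $O(n)$, with at most two AND gates and one
OR gate per participant.

For $x\in[q]^V$, let $r_v(x)$ be the rule $(v,x|_{\pred(v)+v})$, and let
$r_0(x)=(\out,x_\tau)$. Put
\[
A_x=\{r_0(x),r_1(x),\dots,r_m(x)\}.
\]
For $y\in[q]^V$, let $B_y$ consist of the output $(\out,y_\tau)$ and of all the
rules $(v,\alpha)$ such that $\alpha_v\ne y_v$, or $\alpha_p=y_p$ for some
$p\in\pred(v)$. Thus, for $v\in V$,
\begin{align}
r_v(x)\notin B_y&\iff y_v=x_v\text{ and }\nonumber\\
&\qquad\quad y_p\ne x_p\text{ for all }p\in\pred(v),\label{eq:rule}\\
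r_0(x)\notin B_y&\iff y_\tau\ne x_\tau.\label{eq:out}
\end{align}

\begin{lemma}\label{lem:sets}
Every $A_x$ is qualified and every $B_y$ is unqualified. If $y$ and $z$ differ at
every vertex, then $A_z\subseteq B_y\cup B_z$.
\end{lemma}

\begin{IEEEproof}
By induction along a topological order, $A_x$ generates every pair $(v,x_v)$, so
it is qualified. Any rule $(v,\alpha)\in B_y$ with $\alpha_v=y_v$ has a premise
of the form $(p,y_p)$. By the same induction, $B_y$ generates no pair $(v,y_v)$.
Its only output is $(\out,y_\tau)$, so it is unqualified. Finally,
$r_v(z)\in B_y$ for all $v\in V$ by \eqref{eq:rule}, and $r_0(z)\in B_z$ by
\eqref{eq:out}.
\end{IEEEproof}

\section{Main result}

In this section $D$ needs $d$ pebbles and $P$ is the set of participants of
$\Gamma(D,q)$. Sums and products indexed by $x$ or $y$ range over $[q]^V$ unless
stated otherwise. For $U\subseteq V$, the set
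\[
Y(x,U)=\{y\in[q]^V: y_v=x_v\text{ for all }v\notin U\}
\]
is a \emph{subcube} of dimension $|U|$. A \emph{line} is a subcube of dimension
$1$. The number of subcubes of dimension $d$ is
\[
\Lambda=\binom md q^{m-d}.
\]

\begin{lemma}[Counting lemma]\label{lem:count}
Consider a loop system on $P$ in which $\equiv_P$ has at most $R$ classes. Then
\begin{equation}\label{eq:count}
|\Sec|^{(q-1)^m}\le R^{\Lambda}\,\prod_y[\Sec:T_{B_y}]\,\prod_x|T_{A_x}|.
\end{equation}
\end{lemma}

\begin{IEEEproof}
1. \emph{Many labellings.} Let $Z$ be the group of functions
$\gamma:[q]^V\to\Sec$ whose sum along every line is zero. Any function on
$[q-1]^V$ extends to an element of $Z$. Indeed, extend it one direction at a
time, giving to the last point of each line the opposite of the sum of the
others. By linearity, this preserves the zero sums in the earlier directions.
Hence $|Z|\ge|\Sec|^{(q-1)^m}$.

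Let $Z'$ be the set of $\gamma\in Z$ such that $\gamma_y\in T_{B_y}$ for all $y$.
It is the kernel of a homomorphism $Z\to\prod_y\Sec/T_{B_y}$, so
\begin{equation}\label{eq:many}
|Z'|\ge|\Sec|^{(q-1)^m}\Big/\prod_y[\Sec:T_{B_y}].
\end{equation}

2. \emph{Few fingerprints.} For every $y$ and every $t\in T_{B_y}$, fix
$g_y(t)\in L$ such that $s(g_y(t))=t$ and $g_y(t)\equiv_{B_y}1$. Fix also a
linear order on $[q]^V$. For $\gamma\in Z'$ and $Y\subseteq[q]^V$, let
$\pi_\gamma(Y)$ be the product of the elements $g_y(\gamma_y)$, $y\in Y$. The
factors are taken in the fixed order and bracketed from the left, and the empty
product is $1$. Deleting factors congruent to $1$ does not change the congruence
class of such a product. So for every participant $i$,
\begin{equation}\label{eq:drop}
\pi_\gamma(Y)\equiv_i\pi_\gamma(\{y\in Y: i\notin B_y\}).
\end{equation}

The \emph{fingerprint} of $\gamma$ is the list of the classes of $\pi_\gamma(Y)$
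modulo $\equiv_P$, as $Y$ runs over the subcubes of dimension $d$. There are at
most $R^\Lambda$ fingerprints. We shall prove that if $\gamma,\gamma'\in Z'$ have
the same fingerprint, then
\begin{equation}\label{eq:claim}
\gamma_x-\gamma'_x\in T_{A_x}\quad\text{for every }x.
\end{equation}
It follows that at most $\prod_x|T_{A_x}|$ elements of $Z'$ have any given
fingerprint. Together with \eqref{eq:many}, this gives \eqref{eq:count}.

3. \emph{A cube of quotients.} Fix $\gamma$ and $\gamma'$ with the same
fingerprint, and fix $x$. For $U\subseteq V$ put
\[
c_U=\pi_\gamma(Y(x,U))\,/\,\pi_{\gamma'}(Y(x,U)).
\]
Write $\sim_v$ for the congruence of the participant $r_v(x)$, for $0\le v\le m$.
For all $U\subseteq V$ and $v\in V$ we have:
\begin{itemize}
\item[(a)] $c_U\sim_v c_{U+v}$;
\item[(b)] $c_U\sim_v1$ if $\pred(v)\not\subseteq U$;
\item[(c)] $c_U\sim_01$ if $\tau\notin U$;
\item[(d)] $c_U\equiv_P1$ if $|U|=d$;
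\item[(e)] $s(c_\varnothing)=\gamma_x-\gamma'_x$, and $s(c_U)=0$ if
$U\ne\varnothing$.
\end{itemize}

By \eqref{eq:rule} and \eqref{eq:drop}, only the points $y$ with $y_v=x_v$ and
$y_p\ne x_p$ for all $p\in\pred(v)$ matter modulo $\sim_v$. The subcubes $Y(x,U)$
and $Y(x,U+v)$ contain the same such points, which gives (a). If some
$p\in\pred(v)$ lies outside $U$, then $Y(x,U)$ contains no such point, which
gives (b). In the same way, (c) follows from \eqref{eq:out} and \eqref{eq:drop}.
Property (d) is the equality of the fingerprints. For (e), note that $s(c_U)$ is
the sum of $\gamma-\gamma'$ over $Y(x,U)$. This subcube is $\{x\}$ if
$U=\varnothing$, and is a disjoint union of lines otherwise.

4. \emph{Truncating the cube.} Let $\Reach$ be the set of configurations that can
be reached from $\varnothing$ by moves through configurations of size less than
$d$, the last one included. Then $\varnothing\in\Reach$. No member of $\Reach$
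contains $\tau$, because $D$ needs $d$ pebbles. Put
\[
b_U=\begin{cases}c_U&\text{if }U\in\Reach,\\ 1&\text{otherwise.}\end{cases}
\]
By (c), $b_U\sim_01$ for every $U$. Let us check that $b_U\sim_vb_{U+v}$ for
every $U$ and every $v\in V\setminus U$.

If $\pred(v)\not\subseteq U$, then also $\pred(v)\not\subseteq U+v$, and both
elements are congruent to $1$ by (b). Suppose now that $\pred(v)\subseteq U$, so
that $U$ and $U+v$ differ by a move. If both are in $\Reach$, we apply (a). If
neither is, both elements equal $1$. Since $U+v\in\Reach$ implies $U\in\Reach$,
the only case left is $U\in\Reach$ and $U+v\notin\Reach$. This forces $|U+v|=d$,
and then (a) and (d) give
\[
b_U=c_U\sim_vc_{U+v}\sim_v1=b_{U+v}.
\]

So Lemma~\ref{lem:cube} applies with $i_v=r_v(x)$, and shows that
$\sum_U(-1)^{|U|}s(b_U)\in T_{A_x}$. By (e), this sum equals
$\gamma_x-\gamma'_x$. This proves \eqref{eq:claim}.
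\end{IEEEproof}

The main theorem now follows from a choice of parameters.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Take $D$ from Proposition~\ref{prop:ptc}, with $d=\lceil cm/\log m\rceil$, and
let $q=\lceil 8m/d\rceil$. Consider a homomorphic scheme for $\Gamma(D,q)$. By
Lemma~\ref{lem:sets}, some two unqualified sets have a qualified union, so
Proposition~\ref{prop:loop} gives a loop system. In this system $T_{B_y}=\Sec$
and $T_{A_x}=\{0\}$ for all $x,y$. Lemma~\ref{lem:count}, with
$R=\prod_{i\in P}|\Sigma_i|$, yields
\[
\frac{\sum_{i\in P}\log|\Sigma_i|}{\log|\Sigma_0|}
\ge\frac{(q-1)^m}{\Lambda}
=\frac{q^d\,(1-1/q)^m}{\binom md}.
\]
We have $(1-1/q)^m\ge4^{-m/q}\ge2^{-d/4}$ and $\binom md\le(\mathrm{e}m/d)^d$. The
right-hand side is therefore at least
\[
\left(\frac{8}{2^{1/4}\,\mathrm{e}}\right)^d\ge2^d,
\]
and the information ratio is at least $2^d/n$. Since $q=O(\log m)$, we have
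$m\le n=O(m\log^3m)$. Hence $d=\Omega(n/\log^4n)$, which completes the proof.
\end{IEEEproof}

Lemma~\ref{lem:count} does not assume exact correctness or privacy. For groups it
can thus be restated as an unconditional linear inequality.

\begin{theorem}\label{thm:ineq}
Let $G_0$ and $(G_i)_{i\in P}$ be normal subgroups of a finite group $G$. Let
$\Theta$ be uniform on $G$, and put $S=\Theta G_0$ and $X_i=\Theta G_i$. Then
\begin{multline}\label{eq:ineq}
(q-1)^mH(S)\le\Lambda\,H(X_P)\\
+3\sum_yI(S\lon X_{B_y})+2\sum_xH(S|X_{A_x}).
\end{multline}
Consequently \eqref{eq:ineq} holds on the whole cone $\Hhom$.
\end{theorem}

\begin{IEEEproof}
Let $\rho:G\to F=G/G_0$ be the quotient map. For $B\subseteq P$, put
$K_B=\bigcap_{i\in B}G_i$ and $F_B=\rho(K_B)$. Given $X_B$, the secret is uniform
on a coset of $F_B$, so
\[
H(S|X_B)=\log|F_B|,\qquad I(S\lon X_B)=\log[F:F_B].
\]

The group $F$ may be non-abelian, so we first pass to an abelian section. Let
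$y',z\in[q]^V$ differ at every vertex. By normality and Lemma~\ref{lem:sets},
\[
[K_{B_{y'}},K_{B_z}]\subseteq K_{B_{y'}}\cap K_{B_z}\subseteq K_{A_z}.
\]
Put $E=F_{B_{y'}}\cap F_{B_z}$. Then $[E,E]\subseteq F_{A_z}$, so the group
$\Sec=E/(E\cap F_{A_z})$ is abelian. Moreover $\log|\Sec|\ge H(S)-\delta(y',z)$,
where
\[
\delta(y',z)=I(S\lon X_{B_{y'}})+I(S\lon X_{B_z})+H(S|X_{A_z}).
\]

Consider the loop system formed by the group $L=\rho^{-1}(E)$, the congruences
modulo the subgroups $G_i\cap L$, and the natural map onto $\Sec$. Here $T_B$ is
the image of $E\cap F_B$ in $\Sec$. It follows that $|T_B|\le|F_B|$ and
$[\Sec:T_B]\le[F:F_B]$. The relation $\equiv_P$ has at most $[G:K_P]=2^{H(X_P)}$
classes. Taking logarithms in Lemma~\ref{lem:count}, we obtain
\begin{multline*}
(q-1)^m\bigl(H(S)-\delta(y',z)\bigr)\le\Lambda\,H(X_P)\\
+\sum_yI(S\lon X_{B_y})+\sum_xH(S|X_{A_x}).
\end{multline*}
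Now average over all pairs $(y',z)$ that differ at every vertex. Each of $y'$ and
$z$ is uniform on $[q]^V$, and $(q-1)^m\le q^m$. So the average of
$(q-1)^m\delta(y',z)$ is at most $2\sum_yI(S\lon X_{B_y})+\sum_xH(S|X_{A_x})$.
This gives \eqref{eq:ineq}. Being linear and homogeneous, the inequality extends
to the closed convex cone.
\end{IEEEproof}

For large $m$ and the parameters of Theorem~\ref{thm:main}, inequality
\eqref{eq:ineq} is very far from being of Shannon type. Csirmaz's polymatroid
\cite{csirmaz} makes both sums vanish with $H(X_P)\le n^2H(S)$, whereas
\eqref{eq:ineq} then demands $H(X_P)\ge2^dH(S)$.

With a larger $q$, the lower bound survives a constant fraction of leakage and
loss.

\begin{corollary}
For infinitely many $n$, some access structure on $n$ participants has the
following property. If a point of $\Hhom$ satisfies $H(S|X_A)\le H(S)/40$ for all
qualified $A$ and $I(S\lon X_B)\le H(S)/40$ for all unqualified $B$, then
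\[
\max_{i\in P}H(X_i)\ge2^{\Omega(n^{1/4})}H(S).
\]
\end{corollary}

\begin{IEEEproof}
Take $D$ from Proposition~\ref{prop:ptc} and $q=m$, so that $n=O(m^4)$ and
$(q-1)^m\ge q^m/4$. The two sums in \eqref{eq:ineq}, with their coefficients,
contribute at most $q^mH(S)/8$. Hence
\[
H(X_P)\ge\frac{m^d}{8\binom md}\,H(S)\ge\frac{d!}{8}\,H(S).
\]
As $d=\Omega(m/\log m)$, we have $d!=2^{\Omega(m)}$. It remains to use
$H(X_P)\le n\max_iH(X_i)$.
\end{IEEEproof}

\section{Discussion}

Exponential lower bounds are not a peculiarity of vector spaces. They hold as
soon as shares can be added locally, whatever the addition looks like. In
particular, non-commutative groups do not provide short shares for all access
structures, nor even for all those with small monotone circuits.

We fall short of Beimel's conjecture in two respects. First, our exponent is
$n/\log^4n$ rather than $n$. Second, and more importantly, we prove nothing new
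about schemes that are not homomorphic. By the theorem of Chan and Yeung
\cite{cy}, cosets of arbitrary subgroups generate the whole entropy region. The
general case would therefore follow from Theorem~\ref{thm:ineq} with the word
``normal'' removed. Our proof does not give this. Normality is what allows us to
delete factors from the middle of a product in \eqref{eq:drop}, and to divide
congruences in Lemma~\ref{lem:cube}.

\begin{question}
Does \eqref{eq:ineq}, possibly with larger coefficients on its two sums, hold for
all random variables?
\end{question}

Duality raises a more modest problem. Since $\Hrank$ is closed under duality, the
formal dual of \eqref{eq:ineq} in the sense of \cite{kaced} is a valid rank
inequality. We do not know whether it is valid on $\Hhom$, nor whether the dual
of the access structure in Theorem~\ref{thm:main} is as hard for homomorphic
schemes as the structure itself.

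\begin{thebibliography}{99}

\bibitem{beimel} A.~Beimel, ``Secret-sharing schemes: A survey,'' in \emph{Coding
and Cryptology (IWCC)}, LNCS 6639, 2011.

\bibitem{csirmaz} L.~Csirmaz, ``The size of a share must be large,''
\emph{J. Cryptology}, vol.~10, 1997.

\bibitem{williamson} C.~Williamson, ``Secret sharing at the Shannon ceiling,''
arXiv:2608.17047, 2026.

\bibitem{razborov} A.~A. Razborov, ``Applications of matrix methods to the theory
of lower bounds in computational complexity,'' \emph{Combinatorica}, vol.~10,
1990.

\bibitem{bgw} L.~Babai, A.~G\'al, and A.~Wigderson, ``Superpolynomial lower
bounds for monotone span programs,'' \emph{Combinatorica}, vol.~19, 1999.

\bibitem{bbpt} A.~Beimel, A.~Ben-Efraim, C.~Padr\'o, and I.~Tyomkin,
``Multi-linear secret-sharing schemes,'' in \emph{TCC}, 2014.

\bibitem{rprc} R.~Robere, T.~Pitassi, B.~Rossman, and S.~A. Cook, ``Exponential
lower bounds for monotone span programs,'' in \emph{FOCS}, 2016.

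\bibitem{pr} T.~Pitassi and R.~Robere, ``Lifting Nullstellensatz to monotone span
programs over any field,'' in \emph{STOC}, 2018.

\bibitem{drmnprv} S.~F. de~Rezende, O.~Meir, J.~Nordstr\"om, T.~Pitassi,
R.~Robere, and M.~Vinyals, ``Lifting with simple gadgets and applications to
circuit and proof complexity,'' in \emph{FOCS}, 2020, arXiv:2001.02144.

\bibitem{kaced} T.~Kaced, ``The entropy region is not closed under duality,''
arXiv preprint, 2016.

\bibitem{benaloh} J.~C. Benaloh, ``Secret sharing homomorphisms: Keeping shares
of a secret secret,'' in \emph{CRYPTO}, 1986.

\bibitem{kkp} R.~Kaboli, S.~Khazaei, and M.~Parviz, ``On
group-characterizability of homomorphic secret sharing schemes,'' Cryptology
ePrint Archive, Paper 2019/576.

\bibitem{khazaei} S.~Khazaei, ``Separating Abelian and homomorphic entropy
cones,'' arXiv:2608.09543, 2026.

\bibitem{rm} R.~Raz and P.~McKenzie, ``Separation of the monotone NC hierarchy,''
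\emph{Combinatorica}, vol.~19, 1999.

\bibitem{cp} S.~M. Chan and A.~Potechin, ``Tight bounds for monotone switching
networks via Fourier analysis,'' \emph{Theory of Computing}, vol.~10, 2014.

\bibitem{bf} A.~Beimel and M.~Franklin, ``Weakly-private secret sharing
schemes,'' in \emph{TCC}, 2007.

\bibitem{hm} D.~Hobby and R.~McKenzie, \emph{The Structure of Finite Algebras},
Contemporary Mathematics 76. AMS, 1988.

\bibitem{fdb} Y.~Frankel, Y.~Desmedt, and M.~Burmester, ``Non-existence of
homomorphic general sharing schemes for some key spaces,'' in \emph{CRYPTO},
1992.

\bibitem{may} J.~P. May, \emph{Simplicial Objects in Algebraic Topology}. Van
Nostrand, 1967.

\bibitem{ptc} W.~J. Paul, R.~E. Tarjan, and J.~R. Celoni, ``Space bounds for a
game on graphs,'' \emph{Mathematical Systems Theory}, vol.~10, 1977.

\bibitem{cy} T.~H. Chan and R.~W. Yeung, ``On a relation between information
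inequalities and group theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, 2002.

\end{thebibliography}

\end{document}
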